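\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\CC}{\mathscr C}
\newcommand{\PP}{\mathscr P}
\newcommand{\DD}{\mathscr D}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{Polynomial Harmonic Vector Fields on Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benyounes, Loubeau and Wood call a vector field harmonic if it is a harmonic section of the tangent bundle for some generalised Cheeger-Gromoll metric. They classified harmonic conformal fields on the non-flat space forms of dimension two, and harmonic gradients of quadratic forms on spheres. We extend the first classification to all dimensions, and the second to polynomials of all degrees on both spheres and hyperbolic spaces. In degrees above two there are exactly seven harmonic gradients, up to congruence and sign. They come from isoparametric polynomials on $S^7$, $S^9$, $S^{13}$ and $S^{25}$. We also construct a continuous family of non-congruent harmonic fields on $S^{13}$ that are neither Killing fields nor gradients.
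\end{abstract}

\maketitle

\section{Introduction}

Let $\s$ be a vector field on a Riemannian manifold $(M,g)$, and put $u=|\s|^2$. The {\sl generalised Cheeger-Gromoll metrics\/} on $TM$, introduced in \cite{BLW1}, depend on two real parameters $(p,q)$ and assign to $\s$ the vertical energy:
$$
\tfrac12\int_M(1+u)^{-p}\bigl(|\nabla\s|^2+\tfrac14q|\nabla u|^2\bigr).
$$
The critical points under compactly supported variations are called {\sl $(p,q)$-harmonic.} Writing $L=\tr\nabla^2$, for functions as well as vector fields, the Euler-Lagrange equation is:
\begin{equation}
\begin{gathered}
(1+u)L\s-p\nabla_{\nabla u}\s+\phi\,\s=0,\\
\phi=p|\nabla\s|^2+\tfrac12q(1+u)Lu-\tfrac14pq|\nabla u|^2.
\end{gathered}
\label{harm}
\end{equation}
Following \cite{BLW3}, we call $\s$ {\sl harmonic\/} if \eqref{harm} holds for some pair of {\sl metric parameters\/} $(p,q)$. The equation is invariant under isometries and under $\s\mapsto-\s$, but not in general under rescaling.

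The closest earlier work is that of Benyounes, Loubeau and Wood \cite{BLW3}, which builds on \cite{BLW1,BLW2}. On the sphere $S^n$ and hyperbolic space $H^n$ they found all harmonic Killing fields and all harmonic gradients of linear functions. Sums of the two were classified when $n=2$; in higher dimensions only two special families of sums were treated, the loxodromic and dipole deformation fields. They also found all harmonic gradients of quadratic forms on $S^n$. Friswell and Wood \cite{FW} studied Killing fields and linear gradients on pseudo-Riemannian quadrics, and \cite{BLT} considers Killing fields and linear and quadratic gradients on spheres for a larger class of metrics on $TM$. We know of no earlier classification of harmonic conformal fields for $n\geq3$, or of harmonic gradients of degree greater than two.

This paper gives both classifications. Section \ref{secinf} contains the main tool, an expansion of \eqref{harm} at infinity in the complexified space form. In Section \ref{secgrad} we determine all polynomials on $S^n$ or $H^n$, homogeneous or not, whose gradient is harmonic, together with the metric parameters (Theorem \ref{thmgrad}). There are new quadratic examples on every odd-dimensional hyperbolic space, and just seven examples of higher degree (Corollary \ref{corseven}). Three of the seven have $q=0$, so that the metric on $TM$ is everywhere Riemannian, whereas the spherical examples of non-constant length in \cite{BLW3} all have $q<0$. In Section \ref{secpert} we show that, for $n\geq3$, adding a vector field of lower degree to a generic polynomial gradient creates no further solutions. In Section \ref{secconf} we deduce that for $n\geq3$ a harmonic conformal field is either a Killing field or a gradient (Theorem \ref{thmconf}). We also extend the classification on $H^2$ from the six-dimensional space considered in \cite{BLW3} to all holomorphic fields.

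It is natural to ask whether, for $n\geq3$, every polynomial harmonic field of non-constant length is Killing or a gradient. Section \ref{seccross} shows that the answer is no. We do not obtain a classification of all polynomial harmonic fields.

The coordinates of Section \ref{secinf} are a complex version of Epstein's envelopes of horospheres \cite{Ep}, as developed in \cite{EGM,BEQ}, and the order-by-order analysis is modelled on \cite{FG}. Reduction to an ordinary differential equation along an isoparametric family is a standard device for harmonic maps \cite{Ba}. From \cite{BLW3} we borrow the following simplification. Suppose that:
\begin{equation}
L\s=-\nu\s,\qquad \nabla_{\nabla u}\s=2\zeta\s,
\label{pre}
\end{equation}
for a constant $\nu$ and a function $\zeta$. Then $\frac12Lu=|\nabla\s|^2-\nu u$, so away from the zeros of $\s$ equation \eqref{harm} is equivalent to:
\begin{equation}
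(p+q+qu)|\nabla\s|^2-p(2+qu)\zeta=\nu(1+u)(1+qu).
\label{eigen}
\end{equation}

\section{Polynomial Fields at Infinity}\label{secinf}

From now on $M=S^n$ or $H^n$, with $n\geq2$ and curvature $\e=\pm1$, and $N=n-1$. We realise $M$ in the quadric $\langle x,x\rangle=\e$ of Euclidean or Lorentzian $\R^{n+1}$, the timelike coordinate being $x_{n+1}$. A function or tensor field on $M$ is {\sl polynomial\/} if its ambient components are restrictions of polynomials, and its {\sl degree\/} is the least possible maximal degree of these. Covariant derivatives of polynomial tensors are polynomial. By a {\sl perturbed gradient field of order\/} $k\geq1$ we mean:
\begin{equation}
\s=\nabla f+\tau,
\label{pert}
\end{equation}
where $f$ is a polynomial function of degree $k$ and $\tau$ is a polynomial vector field of degree at most $k$. (The degree of $\nabla f$ is $k+1$.)

Give $\C^{n+1}$ the bilinear form $(x,y)=-\e\langle x,y\rangle$, and define:
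$$
\QQ=\{x:(x,x)=-1\},\qquad \CC=\{\xi:(\xi,\xi)=0\}.
$$
Both are irreducible, $\QQ$ carries a holomorphic metric of curvature $-1$, and $M$ is Zariski dense in $\QQ$. Equation \eqref{harm} is preserved when $(g,\s)$ is replaced by $(-g,i\s)$. So, after multiplication by $i$ in the spherical case, a harmonic field of the form \eqref{pert} extends to a solution of \eqref{harm} on $\QQ$ of the same form. On $\QQ$ the notation $|\cdot|^2$ is always bilinear.

If a non-zero polynomial tensor has degree $d$, the degree $d$ part of a representative of least degree is called its {\sl leading form.} This does not vanish identically on $\CC$, since otherwise it would be divisible by $(x,x)$ and the degree could be lowered. In particular, degrees of functions add under multiplication.

Let $f_k$ be the leading form of $f$, with ambient gradient $Df_k$, and let $B$ be a connected component of $\{\xi\in\CC:f_k(\xi)=1\}$. Since $(\xi,Df_k)=k$ on $B$, the vectors $\xi$ and $Df_k$ span a non-degenerate plane, and $B$ is a smooth $N$-dimensional variety with this normal plane. The normal vector:
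$$
\eta=-\frac{1}{2k}Df_k+\frac{|Df_k|^2}{4k^2}\,\xi
$$
is null, with $(\xi,\eta)=-1/2$. Differentiating these relations and $(\eta,d\xi)=0$ shows that $A=d\eta$ is a symmetric endomorphism of $TB$. Now put:
$$
x=e^t\xi+e^{-t}\eta\in\QQ,\qquad T=\dot x=e^t\xi-e^{-t}\eta,\qquad\rho=e^{-t},
$$
where a dot denotes $\partial/\partial t$. For $Z\in T_\xi B$ we have $dx(Z)=\rho^{-1}(1+\rho^2A)Z$. Thus $(t,\xi)$ are local coordinates on $\QQ$ for small $\rho$, with $\nabla t=T$, and there is an orthogonal splitting:
\begin{equation}
T_x\QQ=\C T\oplus T_\xi B.
\label{split}
\end{equation}
The symbol $O(\rho^i)$ denotes $\rho^i$ times a quantity holomorphic in $(\rho,\xi)$ near $\rho=0$. Tensors are referred to the splitting \eqref{split} unless we specify ambient components.

The ambient components of a polynomial tensor of degree $d$ are Laurent polynomials in $\rho$ with exponents between $-d$ and $d$. The coefficient of $\rho^{-d}$ is the leading form, which is not identically zero on $B$ because the cone over $B$ is open in $\CC$. So degrees can be read off from the expansion.

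The level hypersurfaces of $t$ have shape operator $S=\nabla T$ and mean curvature $h$ given by:
$$
S=(1-\rho^2A)(1+\rho^2A)^{-1},\qquad h=\tr S=N+\sum_{i\geq1}h_i\rho^i,
$$
where the $h_i$ are regular functions on $B$ and $h_1=0$. Since $\dot S=1-S^2$ we have $\tr S^2=N-\dot h$. The induced connection on these hypersurfaces is:
$$
\nabla'_Z=\nabla^B_{\rho(1+\rho^2A)^{-1}Z},
$$
where $\nabla^B$ is that of $B$; we write $L'$ for its Laplacian. Thus $\nabla'$ raises the order in $\rho$ by one. For a $TB$-valued field $X$:
$$
\nabla_TT=0,\qquad\nabla_TX=\dot X,\qquad\nabla_ZX=\nabla'_ZX-(SZ,X)T,
$$
so $\nabla$ does not lower the order. For a function $a$ we have $La=\ddot a+h\dot a+L'a$, and the Codazzi equation gives:
\begin{equation}
\begin{split}
L(aT+X)={}&\bigl(La-a\tr S^2-2\tr(S\nabla'X)-(\nabla'h,X)\bigr)T\\
&+\ddot X+h\dot X+L'X-S^2X+2S\nabla'a+a\nabla'h.
\end{split}
\label{lap}
\end{equation}

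For the rest of this section $\s$ is a $(p,q)$-harmonic field of the form \eqref{pert}, and we assume that $n\geq3$ or $\tau=0$.

\begin{lemma}\label{lemlead}
We have $\s=\rho^{-k}(kT+O(\rho))$ and $L\s=(k^2+kN-N)\s+O(\rho^{1-k})$.
\end{lemma}

\begin{proof}
Since $f=\rho^{-k}(1+O(\rho))$ and $(\tau,T)=(\tau,T-x)=-2\rho(\tau,\eta)$, we have:
$$
\s=\rho^{-k}(kT+V+O(\rho)),
$$
where $V$ is a vector field on $B$ which vanishes if $\tau=0$. By \eqref{lap}:
$$
L\s=\rho^{-k}\bigl((k^2+kN-N)kT+(k^2+kN-1)V+O(\rho)\bigr).
$$
The polynomial $1+u$ is positive on $M$, so $1+u=\rho^{-d}(v+O(\rho))$ with $v\not\equiv0$. Then $\nabla u=\rho^{-d}(d\cdot vT+O(\rho))$, whence $\s\wedge\nabla_{\nabla u}\s=O(\rho^{1-d-2k})$. The coefficient of $\rho^{-d-2k}$ in the exterior product of \eqref{harm} with $\s$ therefore gives $(N-1)v\,T\wedge V=0$. So $V=0$ also when $n\geq3$.
\end{proof}

We may now write $\s=e^w\theta$, with $|\theta|^2=1$ and:
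$$
w=kt+\log k+\sum_{i\geq1}w_i\rho^i,\qquad
\theta=(1-|X|^2)^{1/2}\,T+X,\qquad X=\sum_{i\geq1}X_i\rho^i.
$$
The $w_i$ are regular functions on $B$, and the $X_i$ are vector fields on $B$. Note that $e^wX$ is the projection of $Df+\tau$ onto $TB$, so contains no power of $\rho$ above the $k$-th. Therefore:
\begin{equation}
X=O(\rho^{2k+1})\quad\Longrightarrow\quad X=0.
\label{stop}
\end{equation}
The components of \eqref{harm} along and orthogonal to $\theta$ are:
\begin{align}
Lw+\alpha|\nabla w|^2+\beta|\nabla\theta|^2&=0,\label{rad}\\
L\theta+\gamma\nabla_{\nabla w}\theta+|\nabla\theta|^2\theta&=0,\label{ang}
\end{align}
where:
$$
\alpha=\frac{1+2qu}{1+qu}-\frac{pu}{1+u},\qquad
\beta=\frac{(p-1)u-1}{(1+u)(1+qu)},\qquad
\gamma=2-\frac{2pu}{1+u}.
$$
These are power series in $1/u$. With $P=p-1$, their constant terms are $\gamma_0=-2P$, and $(\alpha_0,\beta_0)=(1-P,0)$ if $q\neq0$, or $(-P,P)$ if $q=0$. At $\rho=0$ equation \eqref{rad} reads $kN+\alpha_0k^2+\beta_0N=0$, so:
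\begin{equation}
P=1+N/k\quad\text{if $q\neq0$},\qquad P(k^2-N)=kN\quad\text{if $q=0$}.
\label{pval}
\end{equation}
In particular:
\begin{equation}
\text{either $kP>N$, or else $q=0$ and $P<-k$.}
\label{alt}
\end{equation}

We say that $\s$ is {\sl radial to order\/} $j\geq1$ if $w_i,h_i$ are constant and $X_i=0$ for $1\leq i<j$. The condition is empty when $j=1$. Let $\Omega=\sum_iE_i\wedge\nabla_{E_i}\s$, where $\{E_i\}$ is an orthonormal frame. This is a polynomial bivector field, which vanishes precisely when $\s$ is locally a gradient.

\begin{lemma}\label{lemstep}
Suppose $\s$ is radial to order $j$. Then:
\begin{equation}
j(j-N-2k\alpha_0)\,dw_j+(k+j\beta_0)\,dh_j=0.
\label{R}
\end{equation}
Furthermore there is a linear combination $b_j$ of $w_j$ and $h_j$, with constant coefficients, such that in ambient components:
\begin{equation}
\Omega=k\rho^{j-k}\bigl(\xi\wedge\nabla^Bb_j+O(\rho)\bigr).
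\label{curl}
\end{equation}
If $b_j$ is constant then $\s$ is radial to order $j+1$.
\end{lemma}

\begin{proof}
By hypothesis $X=O(\rho^j)$, and:
$$
\nabla'w=\rho^{j+1}(\nabla^Bw_j+O(\rho)),\qquad\nabla'h=\rho^{j+1}(\nabla^Bh_j+O(\rho)).
$$
Also $|\nabla\theta|^2=N+O(\rho)$. Hence if $X=O(\rho^i)$, with $i=j$ or $j+1$, then by \eqref{lap} the $TB$-component of \eqref{ang} is:
\begin{equation}
\ddot X+(N-2kP)\dot X+(N-1)X+\nabla'h-2P\nabla'w=O(\rho^{i+1}).
\label{lin}
\end{equation}
The first three terms multiply $X_i\rho^i$ by:
$$
I(i)=i^2+(2kP-N)i+N-1=i(i+2kP)-N(i-1)-1.
$$
For $1\leq i\leq2k$ this is positive in the first case of \eqref{alt} and negative in the second. So $X_j=0$, by \eqref{lin} if $j\leq2k$ and by \eqref{stop} otherwise. We may therefore take $i=j+1$, and obtain:
\begin{equation}
I(j+1)X_{j+1}+\nabla^B(h_j-2Pw_j)=0.
\label{Tr}
\end{equation}
If $j<2k$ then $I(j+1)\neq0$, and if $j\geq2k$ then $X_{j+1}=0$ by \eqref{stop}. In both cases:
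\begin{equation}
(k-j)X_{j+1}-\nabla^Bw_j=\nabla^Bb_j,
\label{bj}
\end{equation}
with $b_j$ of the stated form. Since $S$ is symmetric:
$$
e^{-w}\Omega=T\wedge(\dot wX+\dot X+SX-\nabla'w)+O(\rho^{j+2})
=\rho^{j+1}\bigl(T\wedge\nabla^Bb_j+O(\rho)\bigr),
$$
and \eqref{curl} follows from $T=\rho^{-1}\xi-\rho\eta$.

Modulo $O(\rho^{j+1})$ we have $Lw=\ddot w+h\dot w$, $|\nabla w|^2=\dot w^2$ and $|\nabla\theta|^2=N-\dot h$. In these three functions the coefficients of $\rho^i$ with $i<j$ are constant, and the coefficients of $\rho^j$ have the respective differentials:
\begin{equation}
j(j-N)\,dw_j+k\,dh_j,\qquad-2kj\,dw_j,\qquad j\,dh_j.
\label{diffs}
\end{equation}
The coefficients of $1/u=e^{-2w}$, hence of $\alpha$ and $\beta$, are constant up to and including that of $\rho^j$. So \eqref{R} follows from \eqref{rad}.

Finally suppose $b_j$ is constant. Then \eqref{bj} and \eqref{Tr} give:
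\begin{equation}
\nabla^Bw_j=(k-j)X_{j+1},\qquad
\nabla^Bh_j=-j\bigl(j+2-N+2(k+1)P\bigr)X_{j+1}.
\label{wh}
\end{equation}
Substituting in \eqref{R}, using \eqref{pval} and dividing by $-j$, we find $\delta X_{j+1}=0$, where:
$$
\delta=\begin{cases}
j^2+Nj+2k^2+4k+2N,&\text{if $q\neq0$},\\
p\bigl(j^2+(2(k+1)P-N)j+2k\bigr),&\text{if $q=0$}.
\end{cases}
$$
In the first case of \eqref{alt} clearly $\delta>0$. In the second $p<0$, and the other factor of $\delta$ is less than $(j-1)(j-2k)$, so $\delta\neq0$ when $j<2k$. Thus $X_{j+1}=0$ for every $j$, and \eqref{wh} shows that $w_j$ and $h_j$ are constant.
\end{proof}

\begin{prop}\label{propiso}
If $f$ is a non-constant polynomial on $M$ and $\nabla f$ is harmonic, then:
$$
df\wedge d|\nabla f|^2=0=df\wedge d(Lf).
$$
\end{prop}

\begin{proof}
Since $\Omega=0$, Lemma \ref{lemstep} shows inductively that $\s=\nabla f$ is radial to all orders. So on an open subset of $\QQ$ we have $\nabla f=e^wT$, with $w$ and $h$ depending only on $t$. The same is then true of $f$, $|\nabla f|^2$ and $Lf=e^w(\dot w+h)$. The two identities therefore hold on this open set and, being polynomial, on $M$.
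\end{proof}

\section{Polynomial Gradient Fields}\label{secgrad}

Near a regular point of a function $f$ as in Proposition \ref{propiso}, the level sets are parallel hypersurfaces of constant mean curvature. In this section $t$ is their real distance parameter, $T=\nabla t$ and $h=\operatorname{div}T$. Such families were described by Cartan \cite{C1} and M\"unzner \cite{Mu}; see also \cite[Chapter 3]{CR}. Up to an isometry and a substitution $t\mapsto\pm t+t_0$, the possibilities are as follows.

If $M=S^n$ there are integers $\ell\in\{1,2,3,4,6\}$ and $m_1,m_2\geq1$, with $\ell(m_1+m_2)=2N$, such that:
\begin{equation}
h=\tfrac12\ell\bigl(m_1\cot(\ell t/2)-m_2\tan(\ell t/2)\bigr).
\label{hS}
\end{equation}
Moreover $\cos\ell t$ is the restriction of a homogeneous polynomial $\Phi$ of degree $\ell$ with $|D\Phi|^2=\ell^2|x|^{2\ell-2}$, and $\Phi$ is a harmonic polynomial if and only if $m_1=m_2$.

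If $M=H^n$ then either the hypersurfaces are horospheres and $h=N$, or there are integers $m_1,m_2\geq0$, with $m_1+m_2=N$, such that:
\begin{equation}
h=m_1\coth t+m_2\tanh t,\qquad\sinh^2t=x_1^2+\dots+x_{m_1+1}^2.
\label{hH}
\end{equation}

In every case $\chi=|\nabla T|^2=-\dot h-\e N$, and a field $\s=y(t)T$ satisfies:
\begin{equation}
L\s=(\ddot y+h\dot y-\chi y)T,\qquad
\nabla_{\nabla u}\s=2\dot y^2\s,\qquad
|\nabla\s|^2=\dot y^2+\chi y^2.
\label{ode}
\end{equation}

We call $\s=(\lambda/k)\nabla\Phi$, with $\lambda\in\R\setminus\{0\}$, a {\sl Cartan field\/} of order $k$ and {\sl scale\/} $\mu$ in the following cases.
\begin{itemize}
\item[(S)] $M=S^n$, $\Phi$ is a harmonic homogeneous polynomial of degree $k$ with $|D\Phi|^2=k^2|x|^{2k-2}$, and $\mu=\lambda^2$.
\item[(H1)] $M=H^n$, $\Phi=x_1$, $k=1$ and $\mu=\lambda^2$.
\item[(H2)] $M=H^n$, $\Phi=x_{n+1}$, $k=1$ and $\mu=-\lambda^2$.
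\item[(H3)] $M=H^{2m+1}$, $\Phi=1+2(x_1^2+\dots+x_{m+1}^2)$, $k=2$ and $\mu=-\lambda^2$.
\end{itemize}
Thus $\Phi=\cos kt$, $\sinh t$, $\cosh t$ or $\cosh2t$, respectively. The {\sl multiplicity\/} of $\s$ is the integer $m=N/k$. In all four cases $\s=yT$ with:
\begin{equation}
h=m\dot y/y,\qquad\ddot y=-\e k^2y,\qquad\dot y^2=\e k^2(\mu-y^2).
\label{cartan}
\end{equation}

\begin{prop}\label{propcartan}
If $f$ is a non-constant polynomial on $M$ and $\s=\nabla f$ is harmonic, then $\s$ is congruent to a Cartan field.
\end{prop}

\begin{proof}
On an open set $\s=yT$ with $y=\dot f$. Put $z=e^{it}$ if $M=S^n$ and $z=e^t$ if $M=H^n$, and let $\mathscr A=\C[z,z^{-1}]$. Polynomials restrict to elements of $\mathscr A$ along a normal geodesic, so $y$, $\phi$ and $\Lambda=\langle L\s,T\rangle$ belong to $\mathscr A$. The functions $h$, $\chi$, $\dot y/y$ and $\ddot y/y$ are rational in $z$, and finite at $z=0,\infty$.

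By \eqref{harm} and \eqref{ode}:
$$
\Lambda=(2p\dot y^2-\phi-y\Lambda)\,y.
$$
Hence $\Lambda/y\in\mathscr A$. It is finite at $0$ and $\infty$, and is therefore a constant $-\nu$. So $L\s=-\nu\s$ on an open set, hence everywhere, and Lemma \ref{lemlead} shows that $\nu\neq0$. Equation \eqref{eigen} now gives, for all complex $t$:
\begin{equation}
(p+q+qy^2)(\dot y^2+\chi y^2)-p(2+qy^2)\dot y^2=\nu(1+y^2)(1+qy^2),
\label{first}
\end{equation}
while $\Lambda=-\nu y$ may be written:
\begin{equation}
\frac{d}{dt}(\dot y+hy)=-(\nu+\e N)y.
\label{second}
\end{equation}

Let $t_0\in\C$ be a zero of $y$, and let $r\geq0$ be the residue of $h$ at $t_0$. Evaluating \eqref{first} there gives:
$$
\bigl((p+q)(1+r)-2p\bigr)\dot y(t_0)^2=\nu,
$$
so the zero is simple. If $r=0$ then $q\neq p$, and differentiating \eqref{first} gives $\ddot y(t_0)=0$. If $r>0$ then \eqref{hS} and \eqref{hH} show that $h$ is odd about $t_0$, so \eqref{second} gives $(1+r/2)\ddot y(t_0)=0$. It follows that $\ddot y/y$ lies in $\mathscr A$, and it too is constant. Since $y=\dot f$ has no constant term:
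$$
y=y_+z^\kappa+y_-z^{-\kappa},
$$
for some integer $\kappa\geq1$. Both coefficients are non-zero. For otherwise $y$ and $\dot y$ would vanish at $z=0$ or $z=\infty$, and \eqref{first} would give $\nu=0$. In particular $y$ has zeros.

Integrating \eqref{second} now yields $hy=c_1\dot y+c_2$ with $c_1,c_2$ constant, whence:
$$
\chi y^2=c_1(\dot y^2-y\ddot y)-\e Ny^2+c_2\dot y.
$$
Translating $t$ by half a period of $y$ reverses the sign of $y$. Comparing \eqref{first} with its translate, we get $c_2(p+q+qy^2)=0$. Now $p=q=0$ contradicts \eqref{first}, so $c_2=0$ and $h=c_1\dot y/y$, with $c_1\neq0$ since $h\not\equiv0$.

Thus $h$ has poles, and they all have residue $c_1$. On the sphere this means $m_1=m_2$, and $y$ is a multiple of $\sin\ell t$. On hyperbolic space it excludes horospheres and leaves $m_1=0$, $m_2=0$ or $m_1=m_2$, with $y$ a multiple of $\cosh t$, $\sinh t$ or $\sinh2t$ respectively. So $\s$ agrees with a Cartan field on an open set, hence everywhere.
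\end{proof}

\begin{theorem}\label{thmgrad}
Let $f$ be a non-constant polynomial on $S^n$ or $H^n$, $n\geq2$. Then $\nabla f$ is $(p,q)$-harmonic if and only if it is congruent to a Cartan field whose order $k$, multiplicity $m$ and scale $\mu$ satisfy one of the following:
\begin{gather}
\begin{gathered}
(m-1)\mu^2+\Bigl(m^2+m-2-\frac{m^2}{k}\Bigr)\mu=m+1-\frac mk,\\
p=m+2,\qquad q=\frac{(m-1)\mu-m^2/k}{m+1};
\end{gathered}\tag{I}\\[1ex]
m\notin\{1,k\},\qquad\mu=\frac{k-m}{k(m-1)},\qquad p=1+\frac{km}{k-m},\qquad q=0.\tag{II}
\end{gather}
\end{theorem}

\begin{proof}
By Proposition \ref{propcartan} we need only consider Cartan fields. Put $c=m/k$. By \eqref{ode} and \eqref{cartan} a Cartan field satisfies \eqref{pre}, with:
$$
\nu=\e k^2(m+1-c),\qquad\zeta=\e k^2(\mu-u),\qquad|\nabla\s|^2=\e k^2\bigl((m+1)\mu-(1+c)u\bigr).
$$
So \eqref{eigen} is an identity of degree at most two in the non-constant function $u$. Its quadratic coefficient, and its values at $u=0$ and $u=-1$, give the equivalent system:
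\begin{align}
q(p-m-2)&=0,\label{e1}\\
\bigl((m-1)p+(m+1)q\bigr)\mu&=m+1-c,\label{e2}\\
p\bigl((m-1)\mu+c-1+q(1+\mu)\bigr)&=0.\label{e3}
\end{align}
Since $m+1-c>0$, the first two equations exclude $p=0$, so this factor may be cancelled from \eqref{e3}. If $q=0$ then \eqref{e2} and \eqref{e3} are equivalent to (II). If $p=m+2$ then eliminating $q\mu$ between them gives $(m+1)q=(m-1)\mu-mc$, and substitution in \eqref{e2} gives (I).
\end{proof}

When $k=1$, or $k=2$ and $M=S^n$, we recover the fields of \cite{BLW3}. In case (H3) the equation in (I) has exactly one negative root for each $m\geq1$, and (II) supplies a second harmonic field when $m\geq3$. For example, $\sqrt3\,\nabla(x_1^2+x_2^2)$ is $(3,-1/4)$-harmonic on $H^3$.

\begin{corollary}\label{corseven}
No polynomial of degree $k\geq3$ on $H^n$ has harmonic gradient. On spheres there are, up to congruence and sign, exactly seven harmonic gradients of polynomials of degree $k\geq3$. They are the following Cartan fields:
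$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}\hline
n&k&m&p&q&\mu=\|\s\|_\infty^2\\ \hline
7&3&2&4&(\sqrt{37}-8)/9&(\sqrt{37}-4)/3\\
7&3&2&7&0&1/3\\
9&4&2&4&(\sqrt{19}-5)/6&(\sqrt{19}-3)/2\\
9&4&2&5&0&1/2\\
13&3&4&6&(2\sqrt{115}-35)/15&(2\sqrt{115}-19)/9\\
13&6&2&4&0&2/3\\
25&3&8&10&(4\sqrt{358}-137)/27&(4\sqrt{358}-73)/21\\ \hline
\end{array}
$$
\end{corollary}

\begin{proof}
Hyperbolic Cartan fields have $k\leq2$. On spheres $\mu>0$, so (I) has one solution if $m\geq2$ and none if $m=1$, while (II) applies precisely when $1<m<k$.

It remains to list the isoparametric families with $k\geq3$ principal curvatures of equal multiplicity $m\geq2$; each determines $\Phi$ up to sign. If $k=3$ then $m=2,4$ or $8$, with one family up to congruence for each \cite{C2}. If $k=4$ or $6$ then $m=2$ \cite{Ab}, and again there is exactly one family, by \cite{OT} and \cite{Mi} respectively. Solutions (I) and (II) coincide when $(k,m)=(6,2)$, which leaves the seven rows shown.
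\end{proof}

The three families with $m=2$ are the adjoint orbits in the unit spheres of $\mathfrak{su}(3)$, $\mathfrak{so}(5)$ and $\mathfrak g_2$. On $S^7$ and $S^9$ the same gradient is harmonic at two different scales.

\section{Perturbed Gradient Fields}\label{secpert}

We return to the notation of Section \ref{secinf}. Let $\PP$ be the smooth projective quadric defined by $\CC$, and $\DD\subset\PP$ the divisor of $f_k$. We say that $f$ is {\sl reduced at infinity\/} if $\DD$ has no multiple component. By Bertini's theorem this holds for generic $f$. For $2\leq j<k$ define $q_j$ by the linear equation:
\begin{equation}
2k(2k+N)(2-q_j)=(2+2N/k+q_j)(2k^2+j^2+jN).
\label{qj}
\end{equation}

\begin{theorem}\label{thmpert}
Let $n\geq3$, and let $\s=\nabla f+\tau$ be a $(p,q)$-harmonic perturbed gradient field of order $k$. Suppose that at least one of the following holds:
\begin{itemize}
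\item[(a)] $k\leq2$;
\item[(b)] $f$ is reduced at infinity;
\item[(c)] $q\notin\{0,q_2,\dots,q_{k-1}\}$.
\end{itemize}
Then $\s$ is one of the polynomial gradient fields of Theorem \ref{thmgrad}.
\end{theorem}

\begin{proof}
Suppose first that $\s$ is radial to all orders. Then $\s=e^{w(t)}\nabla t$ on an open set, so the polynomial $1$-form dual to $\s$ is closed on $\QQ$. On a real sphere $S^n\subset\QQ$ it has a smooth primitive. The Laplacian of the primitive is polynomial, so the primitive is a finite sum of spherical harmonics and extends to a polynomial primitive on $\QQ$. Hence $\s$ is a polynomial gradient on $M$, as required.

Otherwise, by Lemma \ref{lemstep}, there is a $j$ such that $\s$ is radial to order $j$ and $b=b_j$ is not constant. We show that this contradicts each of (a), (b) and (c). By \eqref{curl}, $\Omega$ has degree $k-j\geq0$, and on $B$ its leading form is:
\begin{equation}
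\Omega_0(\xi)=k\,\xi\wedge\nabla^Bb.
\label{omega}
\end{equation}
If $j=k$ then $\Omega_0$ is a non-zero constant bivector with $\xi\wedge\Omega_0=0$ for all $\xi\in B$, which is impossible because $B$ spans $\C^{n+1}$. If $j=1$ then $h_1=0$, and the coefficient of $dw_1$ in \eqref{R} is $1+N$ or $1-N+2kP$, according as $q\neq0$ or $q=0$. This is non-zero by \eqref{alt}, so $w_1$ and $b$ would be constant. Therefore $2\leq j<k$, contradicting (a).

Now assume (b). Near a smooth point of $\DD$ choose coordinates $(s,s')$ on $\PP$ and a holomorphic lift $\xi_0(s,s')\in\CC\setminus\{0\}$ with $f_k(\xi_0)=s$. Over this neighbourhood the finite covering $B\to\PP\setminus\DD$ is parametrised by $\xi=z^{-1}\xi_0(z^k,s')$, and:
$$
\partial_z\xi=-z^{-1}\xi+kz^{k-2}\partial_s\xi_0.
$$
The contractions of \eqref{omega} with $\xi$ and $\partial_z\xi$ are $0$ and $-k(\partial_zb)\xi$ respectively. Since $\Omega_0$ is homogeneous of degree $k-j$, it follows that:
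$$
(\partial_zb)\,\xi_0=-z^{j-1}\,\iota_{\partial_s\xi_0}\Omega_0(\xi_0).
$$
So $\partial_zb$, and hence $b$, is locally bounded near $z=0$. The elementary symmetric functions of the values of $b$ on the sheets of the covering therefore extend holomorphically across the smooth points of $\DD$. They also extend across the singular points, which have codimension at least two in $\PP$. As $\PP$ is compact they are constant, and so is $b$, a contradiction.

Finally assume (c). Put $E=|\nabla\s|^2$. By Lemma \ref{lemlead} and \eqref{harm}, the polynomials $E$, $Lu$ and $\phi$ have degree at most $2k$, and $u$ has degree exactly $2k$. The inner product of \eqref{harm} with $\s$ is:
$$
(1+u)(\tfrac12Lu-E)-\tfrac12p|\nabla u|^2+u\phi=0.
$$
Using this to eliminate $|\nabla u|^2$ from the definition of $\phi$ gives:
$$
(2-q)\phi-2pE=q(1+u)(\tfrac12Lu+E-\phi).
$$
Since $q\neq0$, comparison of degrees shows that the last factor is a constant $c$. Eliminating $\phi$ and dividing by $u$, we obtain:
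$$
(2-q)(Lw+2|\nabla w|^2)-(2p+q-2)(|\nabla w|^2+|\nabla\theta|^2)=cq+2c/u.
$$
Take the differential of the coefficient of $\rho^j$, using \eqref{diffs}. Since $p=2+N/k$, and $k\,dh_j=-j(j+N)dw_j$ by \eqref{R}, the result is:
$$
\bigl(2k(2k+N)(2-q)-(2+2N/k+q)(2k^2+j^2+jN)\bigr)dw_j=0.
$$
As $q\neq q_j$, both $w_j$ and $h_j$ are constant. So $b$ is constant, again a contradiction.
\end{proof}

We do not know whether the conclusion holds when (a), (b) and (c) all fail. By \eqref{pval}, this concerns at most $k-1$ pairs $(p,q)$ for given $n$ and $k$.

\section{Conformal Vector Fields}\label{secconf}

A vector field is {\sl conformal\/} if the Lie derivative of $g$ along it is pointwise proportional to $g$. On $S^n$, and on $H^n$ with $n\geq3$, every conformal field is the sum of a Killing field and a {\sl conformal gradient,} that is, the gradient of a linear function. On $H^2$, with complex structure $J$, the conformal fields are the holomorphic ones and form an infinite-dimensional space. It was shown in \cite{BLW3} that the members of the loop:
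$$
\mathscr L=\{\cos s\,\nabla x_3+\sin s\,J\nabla x_3:s\in\R\}
$$
are $(3,-1/2)$-harmonic on $H^2$.

\begin{prop}\label{prop2}
A non-trivial harmonic holomorphic vector field $\s$ on $H^2$ is congruent to a member of $\mathscr L$.
\end{prop}

\begin{proof}
The endomorphism $\nabla\s$ is multiplication by a complex function $\psi$, and $\nabla u=2\bar\psi\s$. A conformal field on a surface satisfies $L\s=-\operatorname{Ric}\s$. So, as in \cite{BLW3}, equations \eqref{pre} hold with $\nu=-1$ and $\zeta=|\psi|^2=\frac12|\nabla\s|^2$. In particular $\frac12Lu=2\zeta+u$, so $u$ is not constant. Equation \eqref{eigen} becomes:
\begin{equation}
q\bigl(2+(2-p)u\bigr)\zeta=-(1+u)(1+qu).
\label{two}
\end{equation}
Thus $q\neq0$ and $\zeta=R(u)$, where $R$ is a rational function with $R(0)\neq0,\infty$ and at most one finite pole, which is simple.

Near a generic point $y=|\s|$ satisfies $|\nabla y|^2=R$ and $yLy=R+u$. Its level curves are therefore parallel, and their distance parameter $t$ and curvature $h$ satisfy:
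$$
\dot y^2=R,\qquad hy\dot y=R+u-uR'.
$$
The Riccati equation $\dot h+h^2=1$ then becomes:
$$
R(1-2uR'')+(R+u-uR')(1-2R')=0.
$$
At a simple pole $u_1\neq0$ of $R$, with residue $r$, the left side would have leading term $-2u_1r^2(u-u_1)^{-4}$. So $R$ is a polynomial, say $R=R_0+R_1u+R_2u^2$. The constant and linear terms of the equation give $R_1=1$ and $R_2=0$, and \eqref{two} then forces $p=3$, $q=-1/2$ and $R_0=1$.

Hence we may take $y=\sinh t$, and $h=\coth t$, so $t$ is the distance from a point. After an isometry $|\s|=|\nabla x_3|$ on an open set. There the quotient of these two holomorphic fields has modulus one, so it is constant.
\end{proof}

\begin{theorem}\label{thmconf}
A non-trivial conformal vector field on $S^n$ or $H^n$, $n\geq2$, is harmonic if and only if it is a harmonic Killing field, a harmonic conformal gradient, or a field on $H^2$ congruent to a member of $\mathscr L$.
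\end{theorem}

\begin{proof}
There are no non-trivial harmonic conformal fields on $S^2$ \cite{BLW3}, and $H^2$ is covered by Proposition \ref{prop2}. Let $n\geq3$ and suppose $\s=\nabla f+K$ is harmonic, with $f$ linear and $K$ Killing. If $f\neq0$ then $\s$ is a perturbed gradient field of order $1$, so it is a gradient by Theorem \ref{thmpert}. Then $\nabla K$ is both symmetric and skew-symmetric. So $K$ is parallel, and vanishes because $\e\neq0$.
\end{proof}

The harmonic Killing fields and conformal gradients are listed explicitly in \cite{BLW3}, so this completes the classification of harmonic conformal fields. By Theorem \ref{thmpert}(a) the same argument applies when $f$ has degree two. Thus for $n\geq3$ a harmonic sum of a conformal field and a quadratic gradient is also either Killing or a gradient.

\section{Cross Product Fields}\label{seccross}

Let $\pi_1,\pi_2\colon\Lambda^2\R^7\to\R^7$ be two cross products. Thus $\pi_i(a\wedge b)$ is orthogonal to $a$ and $b$, and its squared length is:
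$$
U=|a|^2|b|^2-\langle a,b\rangle^2.
$$
Moreover $\pi_i^*\pi_i=3\Pi_i$, where $\Pi_i$ is an orthogonal projection of rank $7$. Since $SO(7)$ acts irreducibly on $\Lambda^2\R^7$, we may take $\pi_2$ to be a rotated copy of $\pi_1$ with $\Pi_2\neq\Pi_1$. For $\lambda,s\in\R$ define a vector field on $S^{13}\subset\R^7\oplus\R^7$ by:
$$
\s_s(a,b)=\lambda\bigl(\cos s\;\pi_1(a\wedge b),\ \sin s\;\pi_2(a\wedge b)\bigr).
$$

\begin{theorem}\label{thmcross}
Let $\lambda>0$ satisfy $8\lambda^4+119\lambda^2=108$. Then every $\s_s$ is harmonic, with metric parameters:
$$
p=8,\qquad q=\frac{3-4\lambda^2}{4+\lambda^2}.
$$
These fields have non-constant length and are neither Killing fields nor gradients. For $0\leq s\leq\pi/4$ they are pairwise non-congruent.
\end{theorem}

\begin{proof}
The components of $\s=\s_s$ are spherical harmonics of degree two, with eigenvalue $28$. The tangential part of the componentwise Laplacian of a vector field on a sphere is $L\s-\s$, so $\nu=27$. We have $u=\lambda^2U$, and at $x=(a,b)\in S^{13}$:
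$$
\nabla U=2\bigl(|b|^2a-\langle a,b\rangle b,\ |a|^2b-\langle a,b\rangle a\bigr)-4Ux,\qquad LU=12-64U.
$$
The derivative of $a\wedge b$ along $\nabla U$ is $(2-8U)\,a\wedge b$. So \eqref{pre} holds, with:
$$
\zeta=\lambda^2-4u,\qquad|\nabla\s|^2=\tfrac12Lu+27u=6\lambda^2-5u.
$$
When $p=8$ the quadratic terms of \eqref{eigen} cancel, and its values at $u=0$ and $u=-1$ give:
$$
(32+6q)\lambda^2=27,\qquad q(4+\lambda^2)=3-4\lambda^2.
$$
Both hold for the stated $\lambda$ and $q$, so $\s$ is harmonic. It is not Killing, since Killing fields have $\nu=12$. It is not a gradient, since it is non-zero and divergence-free.

By irreducibility, the integral of $(a\wedge b)\otimes(a\wedge b)$ over $S^{13}$ is a positive multiple of the identity of $\Lambda^2\R^7$. Hence the squared norm of $\int\s_s\otimes\s_s$, which is a congruence invariant, is a fixed positive multiple of:
$$
\tr\bigl((\cos^2s\;\Pi_1+\sin^2s\;\Pi_2)^2\bigr)=7-\cos^2s\,\sin^2s\,\tr\bigl((\Pi_1-\Pi_2)^2\bigr).
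$$
This is strictly decreasing on $[0,\pi/4]$.
\end{proof}

\end{document}
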